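\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}

\title[Partition Jensen polynomials and interpolation]{Hyperbolicity of the partition Jensen polynomials by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jensen polynomial of degree $d$ and shift $n$ for the partition function has only real roots once $n$ reaches a threshold $N(d)$. Larson and Wagner showed that $N(3)=94$, $N(4)=206$, $N(5)=381$, and $N(d)\leq(3d)^{24d}(50d)^{3d^2}$. We give a short proof of the stronger bound $N(d)\leq\lceil d^2(\log d+15/2)^2\rceil$. We move $d$ zeros of the first term of Rademacher's series so that it takes the exact values $p(n),\ldots,p(n+d)$, and then apply Rolle's theorem. The bound is small enough that the three exact values follow from the direct check of small shifts alone.
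\end{abstract}

\maketitle

\section{Introduction}

The \textit{Jensen polynomials} of a real sequence $a(0),a(1),\ldots$ are
\[J_a^{d,n}(X):=\sum_{j=0}^d\binom dj a(n+j)X^j,\]
where $d$ is called the degree and $n$ the shift. One calls a real polynomial \textit{hyperbolic} when it has no nonreal zeros. Interest in this property goes back to Jensen and P\'olya \cite{P}, who used it to reformulate the Riemann Hypothesis.

Our subject is the case where $a$ is the partition function $p$. In degree $2$, hyperbolicity amounts to log concavity, which was established for shifts $n\geq25$ by Nicolas \cite{Ni} and again by DeSalvo and Pak \cite{DP}. Chen, Jia, and Wang \cite{CJW} settled degree $3$ and conjectured that each degree has only finitely many exceptional shifts.

Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved the conjecture by showing that a renormalization of $J_p^{d,n}(X)$ tends to the $d$th Hermite polynomial as $n\to\infty$. So there is a least $N(d)$ with the property that $J_p^{d,n}(X)$ is hyperbolic whenever $n\geq N(d)$. Larson and Wagner \cite{LW} made this effective, in low degrees and in general, and we give a simpler proof of both results. The first is the following.

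\begin{Thm}[Larson--Wagner]\label{low}
We have $N(3)=94$, $N(4)=206$, and $N(5)=381$.
\end{Thm}

\begin{rmk}
Like the original proof, ours ends by counting the real roots of finitely many explicit integer polynomials. These counts are among those made in \cite{LW}, and we quote their outcome without having rerun them. Nothing else from that paper is used.
\end{rmk}

For large shifts, Larson and Wagner expand the Hankel determinants of $J_p^{d,n}(X)$ around the Hermite limit and bound the accumulated errors. For $d\leq5$ they do this by symbolic computation and numerical maximization. A separate chain of estimates gives their general bound. We replace both parts with one argument, which needs no computer.

\begin{Thm}\label{general}
If $d\geq1$ and $n\geq d^2(\log d+\frac{15}2)^2$, then $J_p^{d,n}(X)$ is hyperbolic. In particular, $N(d)\leq(3d)^{24d}(50d)^{3d^2}$.
\end{Thm}

The work closest to ours in method is that of Iskander and Jain \cite{IJ}. They used the real zeros of the first term of Rademacher's series to prove Ono's conjecture that the Jensen polynomials of this term are always hyperbolic. Our contribution is the passage from the first term to $p(n)$ itself. We show that the error at $d+1$ consecutive integers can be absorbed exactly by moving $d$ of those zeros along the negative axis. Interpolation of an error, followed by a count of sign changes, also appears in Holland's work on the $\xi$-function \cite{Ho}. There the signs are those of the Jensen polynomial, while here they are those of a function interpolating the sequence.

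Section 2 collects the classical facts we need: a theorem of Laguerre, and the accuracy and the zeros of the first Rademacher term. Section 3 deduces Theorem \ref{low} from Theorem \ref{general}, which is proved in Section 4. Code for the finite check is given in the appendix.

\section{Laguerre's theorem and the first Rademacher term}

Let $\cL$ be the set of entire functions given by a finite or infinite product
\[f(z)=C\prod_k\left(1+\frac z{r_k}\right),\qquad C>0,\quad r_k>0,\quad \sum_k\frac1{r_k}<\infty.\]
This set is closed under multiplication, and under replacing $f(z)$ by $f(x+z)$ for $x\geq0$. Our test for hyperbolicity is a special case of Laguerre's theorem on multiplier sequences. We recall its standard proof.

\begin{Lemma}[Laguerre]\label{lag}
If $f\in\cL$, then $\sum_{j=0}^d\binom djf(j)X^j$ is hyperbolic.
\end{Lemma}

\begin{proof}
Let $r>0$, and let $P$ be a real polynomial of degree $d$ whose zeros are all negative. Multiplying the coefficient of $X^j$ by $1+j/r$ for each $j$ turns $P$ into $\widetilde P:=P+XP'/r$. The function $X^rP(-X)$ on $[0,\infty)$ vanishes at $0$ and has $d$ positive zeros, counted with multiplicity. By Rolle's theorem, its derivative $rX^{r-1}\widetilde P(-X)$ has $d$ positive zeros. Hence the zeros of $\widetilde P$ are again all negative.

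Start from $C(1+X)^d$ and apply this step with $r=r_1,r_2,\ldots$. The resulting polynomials converge to the one in the statement, which has degree $d$ and so is hyperbolic by continuity of roots.
\end{proof}

It therefore suffices to find $f\in\cL$ with $f(j)=p(n+j)$ for $0\leq j\leq d$. Rademacher's series provides an approximate solution. Throughout, we write
\[c:=\frac{2\pi^2}3,\qquad x:=n-\frac1{24},\qquad \mu:=\sqrt{cx},\]
and
\[\varphi(t):=\left(1-\frac1t\right)e^t+\left(1+\frac1t\right)e^{-t},\qquad F(z):=\frac{\pi^2}{6\sqrt3}\cdot\frac{\varphi(\sqrt{cz})}{cz}.\]
Then $F(x)$ is the first term of the series for $p(n)$. We use Lehmer's bound \cite{L1,L2} for the remainder after two terms (see also \cite[Section 2]{CJW}).

\begin{Thm}[Lehmer]\label{lehmer}
For $n\geq1$,
\[p(n)=\frac{\pi^2}{6\sqrt3\,\mu^2}\left(\varphi(\mu)+\frac{(-1)^n}{\sqrt2}\varphi(\mu/2)\right)+R(n),\]
where
\[|R(n)|<\frac{\pi^2}{2^{2/3}\sqrt3}\left(\frac8{\mu^3}\sinh\frac\mu2+\frac16\right).\]
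\end{Thm}

Versions of the following consequence appear in \cite{DP,CJW,LW}.

\begin{Lemma}\label{error}
If $n\geq61$, then $|p(n)/F(x)-1|<2e^{-\mu/2}$.
\end{Lemma}

\begin{proof}
Here $\mu\geq20$, so $\varphi(\mu)\geq0.95e^\mu$, $0<\varphi(\mu/2)\leq e^{\mu/2}$, and $\mu^2\leq0.02e^{\mu/2}$. Since $6\cdot2^{-2/3}<4$, Theorem \ref{lehmer} gives
\[\left|\frac{p(n)}{F(x)}-1\right|\leq\frac{e^{\mu/2}/\sqrt2+16e^{\mu/2}/\mu+\mu^2}{0.95e^\mu}\leq\frac{0.71+0.8+0.02}{0.95}\,e^{-\mu/2}<2e^{-\mu/2}.\qedhere\]
\end{proof}

We also need the zeros of $F$. Let $0=y_0<y_1<y_2<\cdots$ be the nonnegative solutions of $\tan y=y$. The classical product for the Bessel function $J_{3/2}$ \cite[\S\S15.25, 15.41]{W} reads
\[\frac{3(\sin y-y\cos y)}{y^3}=\prod_{k\geq1}\left(1-\frac{y^2}{y_k^2}\right).\]
At $y=it$ the left side equals $3\varphi(t)/(2t^2)$. So with $\rho_k:=y_k^2/c$ we have
\begin{equation}\label{product}
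F(z)=\frac{\pi^2}{9\sqrt3}\prod_{k\geq1}\left(1+\frac z{\rho_k}\right)\in\cL.
\end{equation}
Since $y_k=k\pi+\arctan y_k$, we can write $\rho_k=\frac32(k+\theta_k)^2$ with $0=\theta_0<\theta_1<\cdots<\frac12$. In particular $\rho_k-\frac32k^2$ increases with $k$. Thus for all $k,l\geq0$,
\begin{equation}\label{zeros}
\rho_k\leq\tfrac32\left(k+\tfrac12\right)^2\qquad\text{and}\qquad|\rho_k-\rho_l|\geq\tfrac32|k^2-l^2|.
\end{equation}

\section{Proof of Theorem \ref{low}}

The low degrees require only the case $d=5$ of Theorem \ref{general}, whose proof in Section 4 does not depend on this section.

\begin{proof}[Proof of Theorem \ref{low}]
Counting real roots directly gives the following table. These cases are part of the direct check in \cite[Section 3 and Appendix]{LW}.
\[
\begin{array}{c|c|c}
d&\text{shifts tested}&\text{shifts at which $J_p^{d,n}(X)$ is not hyperbolic}\\ \hline
5&380\leq n\leq2074&380\\
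4&205\leq n\leq381&205\\
3&93\leq n\leq206&93
\end{array}
\]
As $25(\log5+\frac{15}2)^2<25\cdot9.11^2<2075$, Theorem \ref{general} covers all $n\geq2075$ in degree $5$. The first row then gives $N(5)=381$. Next, Rolle's theorem and the identity
\[\frac{d}{dX}J_p^{d,n}(X)=d\cdot J_p^{d-1,n+1}(X)\]
show that $N(d-1)\leq N(d)+1$. Hence $N(4)\leq382$, and the second row gives $N(4)=206$. In turn $N(3)\leq207$, and the third row gives $N(3)=94$.
\end{proof}

\begin{rmk}
The estimates in \cite{LW} leave the shifts up to $344$, $572$, and $2316$ to be checked for $d=3,4,5$ respectively. Each range above is shorter.
\end{rmk}

\section{The bound for general $d$}

We now correct $F$ so that it takes the values $p(n),\ldots,p(n+d)$ exactly. The zeros to be moved are $-\rho_3,-\rho_9,\ldots,-\rho_{6d-3}$. They will stay real because they remain separated by the points $-\rho_0,-\rho_6,\ldots,-\rho_{6d}$. Taking every sixth zero merely makes the constants convenient.

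\begin{Lemma}\label{interp}
Let $d\geq2$ and $n\geq61$, and put $M:=n+64d^2$. If
\begin{equation}\label{condition}
e^{\mu/2}\geq(M^2/d^3)^d,
\end{equation}
then there is an $f\in\cL$ with $f(j)=p(n+j)$ for $0\leq j\leq d$.
\end{Lemma}

\begin{proof}
By \eqref{product} we can factor $F=GH$, where
\[G(z):=\prod_{l=1}^d(z+\rho_{6l-3})\qquad\text{and}\qquad H\in\cL.\]
Let $Q$ be the real polynomial of degree at most $d$ determined by
\[Q(x+j)=\frac{p(n+j)}{H(x+j)}=G(x+j)\,\frac{p(n+j)}{F(x+j)}\qquad(0\leq j\leq d).\]
For $0\leq i\leq d$, put $z_i:=-\rho_{6i}$, so that $G(z_i)$ has sign $(-1)^i$. We claim that
\begin{equation}\label{claim}
|Q(z_i)-G(z_i)|<(6d^2)^d\leq|G(z_i)|.
\end{equation}
Granting this, $Q$ is positive at $z_0=0$ and alternates in sign along $z_0>z_1>\cdots>z_d$. It therefore has $d$ negative zeros and belongs to $\cL$, and we may take $f(z):=Q(x+z)H(x+z)$.

For the right-hand inequality in \eqref{claim}, the spacing estimate in \eqref{zeros} gives
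\[|G(z_i)|\geq\left(\frac{27}2\right)^d\prod_{l=1}^d|2i-(2l-1)|\cdot|2i+(2l-1)|.\]
The $2d$ numbers $2i\pm(2l-1)$ are distinct odd integers, so the product of their absolute values is at least $(1\cdot3\cdots(2d-1))^2$. By concavity of the logarithm,
\[1\cdot3\cdots(2d-1)\geq\exp\left(\frac12\int_0^{2d}\log t\,dt\right)=\left(\frac{2d}e\right)^d\geq\left(\frac{2d}3\right)^d.\]
Hence $|G(z_i)|\geq(\frac{27}2\cdot\frac49d^2)^d=(6d^2)^d$.

For the left-hand inequality, put $E:=Q-G$. If $0\leq j\leq d$ and $0\leq k\leq6d$, then \eqref{zeros} gives
\[0<x+j+\rho_k\leq n+54d^2+10d+\tfrac38\leq M.\]
Thus $|z_i-x-j|\leq M$ and $0<G(x+j)\leq M^d$. Since $\mu$ increases with $n$, Lemma \ref{error} applied to $n+j$ yields $|E(x+j)|<2e^{-\mu/2}M^d$. As $E$ has degree at most $d$, Lagrange's interpolation formula gives
\begin{align*}
|E(z_i)|&=\Bigg|\sum_{j=0}^dE(x+j)\prod_{\substack{0\leq m\leq d\\ m\neq j}}\frac{z_i-x-m}{j-m}\Bigg|\\
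&<2e^{-\mu/2}M^{2d}\sum_{j=0}^d\frac1{j!\,(d-j)!}=2e^{-\mu/2}\,\frac{(2M^2)^d}{d!}.
\end{align*}
Because $d!\geq2(d/3)^d$, the last quantity is at most $e^{-\mu/2}(6M^2/d)^d$. By \eqref{condition}, this is at most $(6d^2)^d$.
\end{proof}

It remains to verify \eqref{condition} in the stated range.

\begin{proof}[Proof of Theorem \ref{general}]
Linear polynomials are hyperbolic, so let $d\geq2$. Write $n=s^2d^2$ with $s\geq\log d+\frac{15}2>8$. Then $n>256$ and $M^2/d^3=d(s^2+64)^2$. The function $2\log(s^2+64)$ is less than $9.71$ at $s=8$, and its derivative $4s/(s^2+64)$ never exceeds $\frac14$. Therefore
\[\log\frac{M^2}{d^3}<\left(s-\frac{15}2\right)+9.71+\frac{s-8}4=1.25s+0.21<1.28s.\]
On the other hand, $\pi/\sqrt6>1.282$ and $n>256$, so
\[\frac\mu2=\frac\pi{\sqrt6}\sqrt{n-\frac1{24}}>1.28\sqrt n=1.28sd.\]
This proves \eqref{condition}, and Lemmas \ref{interp} and \ref{lag} show that $J_p^{d,n}(X)$ is hyperbolic.

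Finally, $\log d+\frac{15}2\leq8d$ for all $d\geq1$, so $N(d)\leq64d^4\leq(3d)^{24d}(50d)^{3d^2}$.
\end{proof}

\section*{Appendix}

The Mathematica code below expresses the finite check, using the same exact root count as \cite{LW}. The table in Section 3 is the statement that its value is \verb|{{380},{205},{93}}|.

{\small
\begin{verbatim}
J[d_,n_] := Sum[Binomial[d,j] PartitionsP[n+j] X^j, {j,0,d}]
bad[d_,a_,b_] := Select[Range[a,b], CountRoots[J[d,#],X] < d &]
{bad[5,380,2074], bad[4,205,381], bad[3,93,206]}
\end{verbatim}
}

\end{document}
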